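\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\re{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Hq{{\mathbb H}}
\def\Id{\mathrm{Id}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[A short proof for transparent connections]{A short proof of the classification of transparent $SU(2)$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Paternain says that on a closed orientable surface of negative curvature, every transparent $SU(2)$-connection is reached from the trivial one by finitely many B\"acklund transformations. We give a short proof based on the linear transport equation alone. The argument extends to Hermitian bundles of any rank.
\end{abstract}

\maketitle

\section{Introduction}

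Let $M$ be a closed connected oriented Riemannian surface. An $SU(2)$-connection $d+A$ on $M\times\C^2$ is called {\it transparent} when its holonomy around each closed geodesic is trivial. In negative curvature, Paternain produced such connections from meromorphic functions in \cite{P1}. In \cite{P2} he introduced a B\"acklund transformation and showed that its iterates give all of them. He treated $SO(3)$-connections with a Higgs field by the same method in \cite{P3}; see \cite{P4} for a survey of the surrounding inverse problems.

Transparency can be expressed by a linear equation on the unit circle bundle $SM$. Let $X$ be the geodesic vector field, and regard connection forms as functions $SM\to\mathfrak{su}(2)$.

\begin{Definition}{\rm An {\it intertwiner} from a connection $B$ to a connection $A$ is a smooth map $u:SM\to SU(2)$ such that
\begin{equation}
X(u)+Au-uB=0.
\label{eq:int}
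\end{equation}
We call $A$ {\it cohomologically trivial} if there is an intertwiner from $0$ to $A$.}
\end{Definition}

Equation (\ref{eq:int}) is the operator identity $(X+A)\circ u=u\circ(X+B)$, so intertwiners can be composed and inverted. Those which do not depend on the velocity are the gauge transformations.

In negative curvature the geodesic flow $\phi_t$ is Anosov and has a dense orbit. For such a flow, the smooth Liv\v sic theorem \cite{L1,L2,NT} states that a smooth cocycle with values in a compact Lie group $G$, equal to the identity over every periodic orbit, has the form $(u\circ\phi_t)u^{-1}$ for a smooth $G$-valued function $u$. Applied to parallel transport, it shows that transparent connections are cohomologically trivial. This is the starting point of \cite{P2}, and it is also ours.

In this paper we give a simpler proof of the classification \cite[Theorem 5.4]{P2}; see Theorem \ref{theorem:main} below. It quotes no result from \cite{P1,P2,P3}, and it differs from the original in two ways.

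First, no nonlinear equation appears. In \cite{P2}, cohomologically trivial connections are put in correspondence with solutions of a second order nonlinear PDE on $SM$, using computations from \cite{P1}. The transformation is then substituted into that PDE, and the resulting first order equation is translated into holomorphicity of a line bundle. We replace these three steps by the inspection of one Fourier coefficient (Theorem \ref{theorem:back}).

Second, we keep $A$ fixed and move the other end of the intertwiner. In \cite{P2} the image of the lowest Fourier coefficient is used to transform $A$. This gives a chain from $A$ to $0$, which then has to be reversed. We use the kernel of that coefficient to transform $B$, and obtain the chain from $0$ to $A$ directly. Since $B$ is arbitrary, the argument also handles higher rank and non-trivial bundles, as asked in \cite[Remark 5.5]{P2}. This is done in Section \ref{higher}, which is not needed for the main theorem.

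Several ingredients are due to others. The transformation, the induction on the degree, and the roles of parity and of holomorphicity of the lowest coefficient come from \cite{P2}. The proof of Lemma \ref{lemma:finite} is a shortened form of that of \cite[Theorem 5.1]{P1}, which adapts an argument of Guillemin and Kazhdan \cite{GK}. Splitting off a linear factor along the kernel of a lowest coefficient is Uhlenbeck's device for unitons \cite{U}, and testing a transformation on its extreme coefficients is customary in loop group theory \cite{U,TU}.

\section{Preliminary results}

Let $V$ generate the rotation of the fibres of $SM$, let $H=[V,X]$, and let $K$ be the Gaussian curvature. The fields $X,H,V$ preserve the Liouville measure and satisfy $[V,H]=-X$ and $[X,H]=KV$.

Write $\Omega_k$ for the smooth functions on $SM$, with scalar, vector or matrix values, such that $V(w)=ikw$. Every smooth function has a Fourier series $w=\sum_k w_k$, and we call $w_k\in\Omega_k$ its {\it mode} $k$. Indices add under products and change sign under adjoints. The space $\Omega_0$ consists of the functions on $M$, and $\Omega_{-1}\oplus\Omega_1$ of the 1-forms. Thus {\it a connection is an $\mathfrak{su}(2)$-valued function whose only modes are $\pm1$}.

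A function is {\it even} or {\it odd} if all its non-zero modes are so. Its {\it degree} is the supremum of the $|k|$ with $w_k\not\equiv0$. If $u$ takes values in $SU(2)$, then $u^*=(\tr u)\Id-u$, and therefore
\begin{equation}
(u_k)^*=(\tr u_{-k})\Id-u_{-k}.
\label{eq:sym}
\end{equation}
To bound the degree of $u$, it is thus enough to look at its negative modes.

As in \cite{GK}, write $X=\eta_++\eta_-$ with $\eta_\pm=(X\mp iH)/2$. The relations above give
\[\eta_\pm:\Omega_k\to\Omega_{k\pm1},\qquad \eta_+^*=-\eta_-,\qquad [\eta_+,\eta_-]=\tfrac{i}{2}KV,\]
where the inner product is $\langle w,w'\rangle=\int_{SM}\tr(w\,{w'}^*)$. Given connections $A$ and $B$, put
\[\mu_\pm w:=\eta_\pm w+A_{\pm1}w-wB_{\pm1}.\]
Since $A$ and $B$ are skew-Hermitian, $\mu_+^*=-\mu_-$. Equation (\ref{eq:int}) becomes
\begin{equation}
\mu_+u_{k-2}+\mu_-u_k=0\qquad\text{for all }k.
\label{eq:rec}
\end{equation}

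\begin{Lemma} If $K<0$ and $u$ is a smooth solution of (\ref{eq:int}), then $u_{-k}=0$ for all large $k$. In particular, intertwiners have finite degree.
\label{lemma:finite}
\end{Lemma}

\begin{proof} The operators $\mu_\pm$ differ from the vector fields $\eta_\pm$ by terms of order zero. Hence $[\mu_+,\mu_-]=\frac i2KV+R$, where $R$ has order zero and so is bounded on $L^2$. For $k$ large and $w\in\Omega_{-k}$ it follows that
\[\|\mu_-w\|^2-\|\mu_+w\|^2=-\langle[\mu_+,\mu_-]w,w\rangle
=-\tfrac k2\langle Kw,w\rangle-\langle Rw,w\rangle\geq\|w\|^2.\]
Set $c_k=\|\mu_+u_{-k}\|^2$. By (\ref{eq:rec}), for $k$ large,
\[c_{k+2}=\|\mu_-u_{-k}\|^2\geq c_k+\|u_{-k}\|^2.\]
Thus $\|u_{-k}\|^2\leq c_{k+2j}$ for all $j\geq1$. But $c_{k+2j}\to0$ as $j\to\infty$, because the $\mu_+u_m$ are the Fourier modes of the smooth function $\mu_+u$. The last claim follows from (\ref{eq:sym}).
\end{proof}

\begin{Lemma} If the geodesic flow has a dense orbit, an intertwiner $u$ from $0$ to $A$ is even or odd.
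\label{lemma:parity}
\end{Lemma}

\begin{proof} Both $X$ and $A$ change sign under $v\mapsto-v$, so $u(x,-v)$ is also an intertwiner from $0$ to $A$. Hence $u(x,-v)=u(x,v)c$ with $X(c)=0$, and $c$ is constant. Reversing $v$ twice gives $c^2=\Id$, which in $SU(2)$ forces $c=\pm\Id$.
\end{proof}

Finally, we recall how $\eta_-$ is related to the complex structure. Let $z$ be a local holomorphic coordinate in which the metric is $e^{2\lambda}|dz|^2$, and let $\zeta(x,v)=dz(v)$, a nowhere vanishing local element of $\Omega_1$. The geodesic equation reads $X(\zeta)=-2(\partial_z\lambda)\zeta^2$, and for a function $h$ on $M$ we have $X(h)=\zeta\,\partial_zh+\bar\zeta\,\partial_{\bar z}h$. Comparing modes,
\begin{equation}
\eta_-\zeta=0,\qquad \eta_-h=\bar\zeta\,\partial_{\bar z}h.
\label{eq:dbar}
\end{equation}
So on sections of $M\times\C^2$, the operator $\eta_-+B_{-1}$ is the Cauchy--Riemann operator $\bar\partial_B$. Local sections in its kernel are called {\it $B$-holomorphic}. As for any connection over a Riemann surface, there is a frame of such sections near every point \cite[Theorem 2.1.53]{DK}. A line subbundle is $B$-holomorphic if it is locally spanned by a nowhere vanishing $B$-holomorphic section.

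\section{The B\"acklund transformation}

Let $L$ be a smooth line subbundle of $M\times\C^2$, and let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $L$ and $L^\perp$. Then $g:=i(\pi-\pi^\perp)$ is the map $M\to\mathfrak{su}(2)$ of determinant one whose $i$-eigenspace is $L$. A {\it factor} for $L$ is a smooth map $a:SM\to SU(2)$ with $a^{-1}V(a)=g$.

\begin{Lemma} Every $L$ has a factor. Any factor $a$ satisfies $a\pi\in\Omega_1$ and $a\pi^\perp\in\Omega_{-1}$.
\label{lemma:factor}
\end{Lemma}

\begin{proof} (Compare \cite[Section 2]{P3}.) Let $\Hq=\re\cdot SU(2)$ be the quaternions and let $\theta$ be an angle on $S_xM$. Since $e^{2\pi g}=\Id$, the solutions $a:S_xM\to\Hq$ of $V(a)=ag$ are the maps $qe^{\theta g(x)}$ with $q\in\Hq$. As $x$ varies they form a real vector bundle of rank four over a surface, which therefore has a nowhere vanishing section. Dividing this section by $|q|$, a function of $x$ alone, gives a factor. The second claim follows from $g\pi=i\pi$ and $g\pi^\perp=-i\pi^\perp$.
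\end{proof}

Thus $a$ and $a^{-1}=a^*$ have only the modes $\pm1$, and
\begin{equation}
a_{-1}=a\pi^\perp,\qquad (a^*)_{-1}=\pi a^*.
\label{eq:low}
\end{equation}

\begin{Theorem} Let $B$ be a connection and let $a$ be a factor for a $B$-holomorphic line subbundle $L$. Then
\[B^a:=-X(a)a^{-1}+aBa^{-1}\]
is a connection, and $a$ is an intertwiner from $B$ to $B^a$. In particular, if $B$ is cohomologically trivial, so is $B^a$.
\label{theorem:back}
\end{Theorem}

\begin{proof} The function $B^a=a\,(X+B)(a^*)$ takes values in $\mathfrak{su}(2)$, and its only possible modes are $\pm1$ and $\pm3$. Locally we can write $\pi a^*=sr$, where $s$ is a $B$-holomorphic section spanning $L$ and $r$ is a row vector of functions on $SM$. By (\ref{eq:low}),
\[(B^a)_{-3}=a\pi^\perp(\eta_-+B_{-1})(sr)=a\pi^\perp s\,\eta_-(r)=0.\]
Mode $3$ is minus the adjoint of mode $-3$, so it vanishes too, and $B^a$ is a connection. Its definition is the equation $X(a)+B^aa-aB=0$. The last claim follows by composing intertwiners.
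\end{proof}

The passage from $B$ to $B^a$ is the {\it B\"acklund transformation} of \cite[Theorem 4.4]{P2}.

\section{Lowering the degree of an intertwiner}

We now remove factors from the right of an intertwiner, one at a time.

\begin{Lemma} Let $u$ be an even or odd intertwiner from $B$ to $A$, of finite degree $N\geq1$. Then $B$ has a B\"acklund transform $B^a$ such that $ua^{-1}$ is an even or odd intertwiner from $B^a$ to $A$ of degree $N-1$.
\label{lemma:lower}
\end{Lemma}

\begin{proof} By (\ref{eq:sym}), $u_{-N}\not\equiv0$. Mode $-2N$ of the identity $\det u=1$ gives $\det u_{-N}=0$, and (\ref{eq:rec}) gives $\mu_-u_{-N}=0$.

Over a coordinate disc, let the columns of $P$ and $Q$ be holomorphic frames for $A$ and $B$ respectively. The matrix $h=\zeta^NP^{-1}u_{-N}Q$ lies in $\Omega_0$, and by (\ref{eq:dbar})
\[\bar\zeta\,\partial_{\bar z}h=\zeta^NP^{-1}(\mu_-u_{-N})Q=0.\]
So $h$ is holomorphic and $\det h=0$. As $M$ is connected, $u_{-N}$ vanishes only over isolated points. Near any point $z_0$ write $h=(z-z_0)^m\tilde h$, with $m\geq0$ and $\tilde h(z_0)\neq0$. Then $\tilde h$ has constant rank one near $z_0$, so $Q\ker\tilde h$ is a $B$-holomorphic line bundle there, equal to $\ker u_{-N}$ away from $z_0$. These local bundles therefore patch to a $B$-holomorphic line bundle $L$ with $u_{-N}\pi=0$.

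Let $a$ be a factor for $L$. By Theorem \ref{theorem:back}, $ua^*$ is an intertwiner from $B^a$ to $A$. Since $u$ is even or odd, the modes of $ua^*$ lie among $-N-1,-N+1,\dots,N+1$. By (\ref{eq:low}) the first of them is
\[(ua^*)_{-N-1}=u_{-N}\,\pi a^*=0.\]
By (\ref{eq:sym}), the degree of $ua^*$ is at most $N-1$. It cannot be smaller, because $u=(ua^*)a$.
\end{proof}

Iterating the lemma gives the classification.

\begin{Theorem} Let $M$ be a closed orientable surface of negative curvature and let $A$ be a transparent $SU(2)$-connection. Then there is a finite sequence of cohomologically trivial connections, starting at $0$ and ending at $A$, in which each term after the first is a B\"acklund transform of the previous one.
\label{theorem:main}
\end{Theorem}

\begin{proof} The Liv\v sic theorem gives an intertwiner $u$ from $0$ to $A$. By Lemmas \ref{lemma:finite} and \ref{lemma:parity}, it has finite degree $N$ and is even or odd.

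Suppose $N\geq1$. Applying Lemma \ref{lemma:lower} $N$ times, we obtain successive B\"acklund transforms $0=B^{(0)},B^{(1)},\dots,B^{(N)}$ and an intertwiner $w$ from $B^{(N)}$ to $A$ with $V(w)=0$. If $a$ is the last factor used, then $wa$ is a factor for the same line bundle and is an intertwiner from $B^{(N-1)}$ to $A$. Using $wa$ in place of $a$ makes $B^{(N)}=A$.

If $N=0$, then $A$ is already gauge equivalent to $0$. To reach it exactly, take a factor $a$ for a constant line bundle. Then $ua^{-1}$ is an odd intertwiner of degree one from $0^a$ to $A$, and the previous paragraph, started at $0^a$, shows that $A$ is a B\"acklund transform of $0^a$.

In both cases all terms are cohomologically trivial by Theorem \ref{theorem:back}.
\end{proof}

\begin{Remark}{\rm The curvature was used only to obtain $u$, its finite degree, and a dense orbit. So, as in \cite{P2}, the conclusion holds on any closed oriented surface with transitive geodesic flow, provided there is an intertwiner of finite degree from $0$ to $A$. No chain can have fewer than $N$ steps, since the product of its factors equals $u$ up to a constant matrix.}
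\end{Remark}

\section{Higher rank and non-trivial bundles}
\label{higher}

Assume $K<0$, and let $E$ and $E'$ be Hermitian bundles of rank $n$ over $M$ with unitary connections. An intertwiner is now a smooth family of unitary maps $u(x,v):E_x\to E'_x$ which satisfies (\ref{eq:int}) in local unitary frames. By the Liv\v sic theorem of Ceki\'c and Lefeuvre \cite[Theorem 1.3]{CL}, one exists whenever the two holonomies have equal traces along all primitive closed geodesics. Lemma \ref{lemma:finite} holds with the same proof, and applying it to $u$ and to $u^*$ shows that $u$ has finite degree.

Let $T$ be the tangent bundle of $M$, viewed as a Hermitian line bundle with the Levi-Civita connection. For a unit vector $v$, let $v^{-1}\in T^{-1}$ be its dual. Given a holomorphic subbundle $L\subset E$ of any rank, $0$ and $n$ included, put
\[E^L:=(L\otimes T)\oplus(L^\perp\otimes T^{-1}),\qquad
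a(x,v)\xi:=\pi\xi\otimes v+\pi^\perp\xi\otimes v^{-1}.\]
Then $a$ is unitary and $a^{-1}V(a)=i(\pi-\pi^\perp)$. The proof of Theorem \ref{theorem:back} applies in local unitary frames, with the columns of $s$ forming a holomorphic frame of $L$. It gives a unitary connection on $E^L$ for which $a$ is an intertwiner. This property determines the connection, so it is globally defined. We call $E^L$, with this connection, a B\"acklund transform of $E$.

\begin{Theorem} Up to isomorphism, every Hermitian bundle $E'$ of rank $n$ with a transparent unitary connection is obtained by finitely many B\"acklund transformations from $\C^p\oplus T^{\oplus q}$, for some $p,q\geq0$ with $p+q=n$. Here $\C^p$ carries the trivial connection.
\end{Theorem}

\begin{proof} Take an intertwiner $u$ from $\C^n$ to $E'$. As in Lemma \ref{lemma:parity}, $u(x,-v)=u(x,v)c$, where $c\in U(n)$ is constant and $c^2=\Id$. After a constant change of basis, $c=\mathrm{diag}(\Id_p,-\Id_q)$. The velocity of a geodesic is parallel, so $t(x,v)(\xi,\xi')=(\xi,\xi'\otimes v)$ is an intertwiner from $\C^p\oplus\C^q$ to $\C^p\oplus T^{\oplus q}$. It also satisfies $t(x,-v)=t(x,v)c$. Hence $ut^{-1}$ is an even intertwiner from $\C^p\oplus T^{\oplus q}$ to $E'$.

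Now let $w$ be an even or odd intertwiner from any $E$ to $E'$. Let $w_l$ and $w_m$ be its lowest and highest non-zero modes, and suppose $l<m$. As in Lemma \ref{lemma:lower}, $\zeta^{-l}w_l$ is a holomorphic matrix in holomorphic frames. Its Smith normal form over the ring of holomorphic germs shows that, off a finite set, $\ker w_l$ agrees with a holomorphic subbundle $L\subset E$. Thus $w_l\pi=0$. Mode $m-l$ of $ww^*=\Id$ gives $w_m(w_l)^*=0$. Since the image of $(w_l)^*$ is $L^\perp$ off a finite set, also $w_m\pi^\perp=0$. Therefore the intertwiner $wa^*$ from $E^L$ to $E'$ has its modes among $l+1,l+3,\dots,m-1$.

Starting from $ut^{-1}$ and repeating this step, we reach an intertwiner with a single mode. The transformations with $L=E$ and $L=0$ shift that mode by $-1$ and $+1$, so we can bring it to $0$. The intertwiner is then an isomorphism of Hermitian bundles with connection.
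\end{proof}

\begin{Remark}{\rm Transparency itself can also be dropped. Let $A$ and $B$ be $SU(2)$-connections whose holonomies have equal traces along all closed geodesics. By \cite[Theorem 1.3]{CL}, equation (\ref{eq:int}) has a $U(2)$-valued solution. The equation respects the splitting of complex $2\times2$ matrices as $\Hq\oplus i\Hq$, and the splitting into even and odd parts. So it has a non-zero $\Hq$-valued solution which is even or odd. The norm of this solution is flow invariant, hence constant, and rescaling gives an intertwiner with values in $SU(2)$. By Lemmas \ref{lemma:finite} and \ref{lemma:lower}, $A$ is obtained from $B$, up to gauge, by finitely many B\"acklund transformations.}
\end{Remark}

\end{document}
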